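\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title{\bf The edge spectral extremal problem for odd wheels:\\ large wheels and the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_{2k+1}=K_1\vee C_{2k}$. Chen, Gao and Li, completing work of Fang, Zhai and Zhang, proved that for fixed $k\ge3$ and $m\ge m_0(k)$ the split graph $S_{k,m}$ uniquely maximizes the spectral radius among $W_{2k+1}$-free graphs with $m$ edges. They gave no estimate for $m_0(k)$. We solve the problem for all sufficiently large $m$ and all $3\le k\le\sqrt m/2$ simultaneously. Every extremal graph is either $S_{k,m}$ or a second graph $S^+_{k,m}$, and we determine which of the two wins. This range of $k$ is best possible up to a constant factor. It follows that the least admissible value of $m_0(k)$ is exactly
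\[
4k^4-2k^3+\tfrac12(13k^2-3k)+2
\]
for all but finitely many $k$.
\end{abstract}

\noindent\textbf{MSC(2020):} 05C50, 05C35

\section{Introduction}

Graphs are finite and simple, and $\rho(G)$ is the adjacency spectral radius of $G$. Extremal graphs are taken without isolated vertices, but they are not assumed to be connected.

The problem of maximizing $\rho(G)$ over graphs with $m$ edges was posed by Brualdi and Hoffman~\cite{BH} and solved by Rowlinson~\cite{Row}. Its Tur\'an-type version forbids a subgraph $H$, and an $H$-free graph with $m$ edges and the largest possible spectral radius is called \emph{extremal}. Nosal~\cite{Nosal} treated triangles and Nikiforov~\cite{Nik} treated cliques. For cycles, fans and color-critical graphs see~\cite{LZS,LZZ,LLZ2}, and for a survey see~\cite{YZZ}.

We consider the odd wheel $W_{2k+1}=K_1\vee C_{2k}$. Throughout, write
\[
c_k=\binom k2,\qquad m=c_k+kq+r,\qquad 0\le r\le k-1 .
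\]
Let $S_{k,m}$ be $K_k\vee qK_1$ together with, if $r>0$, one more vertex having $r$ neighbors in the $K_k$. The following two theorems settle, for $k\ge3$, conjectures of Yu, Li and Peng~\cite{YLP} and of Yu, Zhang and Zhang~\cite{YZZ}, respectively. The case $k=2$ behaves differently; see~\cite{FZZ,GGL}.

\begin{theorem}[Fang--Zhai--Zhang~\cite{FZZ}]\label{thm:FZZ}
For fixed $k\ge3$ and large $m$, every $W_{2k+1}$-free graph $G$ with $m$ edges satisfies $\rho(G)^2-(k-1)\rho(G)\le m-c_k$, with equality only for $K_k\vee qK_1$.
\end{theorem}

\begin{theorem}[Chen--Gao--Li~\cite{CGL}]\label{thm:CGL}
For each $k\ge3$ there is $m_0(k)$ such that $S_{k,m}$ is the unique extremal $W_{2k+1}$-free graph for all $m\ge m_0(k)$.
\end{theorem}

Both proofs rest on the stability theorem of Li, Liu and Zhang~\cite{LLZ1} for a fixed forbidden graph, and neither estimates how large $m$ must be. For even cycles in graphs of given order, the corresponding question was recently answered up to a constant factor by Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ}.

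We allow the rim of the wheel to be as long as $\sqrt m$. A second extremal graph then appears. Let $S^+_{k,m}$ be obtained from $S_{k,m-1}$ by joining two vertices of degree $k$ outside the $K_k$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $M_0$ such that, for all $k\ge3$ and $m\ge\max\{M_0,4k^2\}$, every extremal $W_{2k+1}$-free graph with $m$ edges is $S_{k,m}$ or $S^+_{k,m}$. Moreover, with $s=\rho(S_{k,m})$, the unique extremal graph is
\begin{enumerate}
\item[\rm(i)] $S_{k,m}$ if $r=0$, or if $r\ge1$ and $s\ge\frac{2k^2}{2r-1}+\frac32$;
\item[\rm(ii)] $S^+_{k,m}$ if $r\ge1$ and $s\le\frac{2k^2}{2r-1}+\frac12$.
\end{enumerate}
\end{theorem}

The window between (i) and (ii) is decided by the exact criterion in Proposition~\ref{prop:compare}. The theorem implies that Theorem~\ref{thm:FZZ} holds whenever $m\ge\max\{M_0,4k^2\}$. The constant $4$ cannot be replaced by $5/2$; see Section~\ref{s4}. In contrast, Theorem~\ref{thm:CGL} needs $m$ to be of order $k^4$.

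\begin{theorem}\label{thm:threshold}
Let $m_0(k)$ be the least integer for which Theorem~\ref{thm:CGL} holds, and put
\[
m_1(k)=4k^4-2k^3+\tfrac12(13k^2-3k)+2 .
\]
Then $m_1(k)\le m_0(k)\le\max\{m_1(k),M_0\}$ for every $k\ge3$. In particular, $m_0(k)=m_1(k)$ for all but finitely many $k$.
\end{theorem}

\noindent{\bf Our approach.}\ \ We use neither the stability theorem, nor dense cores, nor Theorems~\ref{thm:FZZ} and~\ref{thm:CGL}. Scale the Perron vector so that its largest entry is $x_{u^*}=1$. The proof has three steps.

First, we show that at most $k-1$ neighbors of $u^*$ have entry greater than $1/2$. We start from the residual identity of Zhai, Li and Lou~\cite{ZLL}, and observe that its negative part controls the non-edges leaving $N(u^*)$. When $k=o(\sqrt m)$ this leads to a charging argument. When $k=\Theta(\sqrt m)$ we combine it with a weighted triangle count and \L uczak's connected matchings~\cite{Luc}, which Ning and Zhai~\cite{NZ} have also used in a spectral problem.

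Second, a defect identity modeled on those of~\cite{FZZ,CGL} shows that some $k$-clique meets all but at most one edge of an extremal graph.

Third, a quantitative form of the modular inequality of~\cite{CGL} leaves only the two candidates.\vspace{2mm}

\noindent{\bf Organization.}\ \ Section~\ref{s2} collects the tools. Section~\ref{s3} proves Theorems~\ref{thm:main} and~\ref{thm:threshold}. Section~\ref{s4} discusses sharpness, other forbidden graphs, and what remains open.

\section{Preliminaries}\label{s2}

For $Z\subseteq V(G)$, let $E(Z)$ be the edge set of $G[Z]$, and put $e(Z)=|E(Z)|$, $N_Z(v)=N(v)\cap Z$ and $d_Z(v)=|N_Z(v)|$. For real $z$, let $z^+=\max\{z,0\}$.

Given $G$ with $m$ edges, let $\boldsymbol x$ be a nonnegative eigenvector for $\rho=\rho(G)$ whose largest entry is $x_{u^*}=1$. The \emph{weight} of a vertex $v$ is $x_v$, and that of a pair $uv$ is $x_ux_v$. Put
\[
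x(Z)=\sum_{v\in Z}x_v,\qquad e_x(Z)=\sum_{uv\in E(Z)}x_ux_v,\qquad U=N(u^*),\qquad W=V(G)\setminus U .
\]
Thus $u^*\in W$, $|Z|\ge x(Z)$, $x(N(v))=\rho x_v$ and $x(U)=\rho$. For $Z\subseteq U$, the non-edges between $Z$ and $W$ have weight
\[
M(Z)=\sum_{v\in Z}x_v\,x(W\setminus N(v)).
\]
Finally, let
\[
\Sigma=\sum_{uv\in E(U)}(x_u+x_v-1),\qquad \Omega=\sum_{w\in W}d_U(w)(1-x_w)+e(W).
\]
Part (i) of the next lemma is the residual identity of~\cite{ZLL}.

\begin{lemma}\label{lem:residual}
\begin{enumerate}
\item[\rm(i)] $\rho^2-m=\Sigma-\Omega$.
\item[\rm(ii)] $x_w\,x(U\setminus N(w))\le\Omega$ for each $w\in W$, and $M(U)\le2\Omega$.
\item[\rm(iii)] $\rho^2-m\le\Sigma-\frac12M(U)\le e_x(U)-\frac12M(U)$. If $\rho^2\ge m$, then $x(W)\le2\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho^2=\sum_{u\in U}x(N(u))=\sum_{uv\in E(U)}(x_u+x_v)+\sum_{w\in W}d_U(w)x_w$. Subtracting $m=e(U)+\sum_{w\in W}d_U(w)+e(W)$ gives (i). For $w\in W$,
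\[
x_w\,x(U\setminus N(w))=\rho x_w-x_w\,x(N_U(w))=(1-x_w)x(N_U(w))+x(N_W(w)).
\]
This is at most $(1-x_w)d_U(w)+d_W(w)$, and both parts of (ii) follow. Since $x_u+x_v-1\le x_ux_v$, we get the first part of (iii). If $\rho^2\ge m$, then $M(U)\le2e_x(U)\le\rho^2$, so $\rho\,x(W)=\sum_{v\in U}x_v\,x(N_W(v))+M(U)\le2\rho^2$.
\end{proof}

As in~\cite{FZZ,CGL}, wheels are usually found by \emph{linking}. If any two of $v_1,\dots,v_k\in N(z)$ have at least $2k$ common neighbors in $N(z)$, then we can greedily insert distinct common neighbors between cyclically consecutive $v_i$. This gives a $W_{2k+1}$ with center $z$.

We need two known results on even cycles.

\begin{lemma}[Bondy--Simonovits~\cite{BS}]\label{lem:BS}
A $C_{2k}$-free graph on $n$ vertices has at most $100kn^{1+1/k}$ edges.
\end{lemma}

\begin{lemma}[Connected matchings; see~\cite{Luc,FL}]\label{lem:CM}
For every $\beta\in(0,1)$ there is $\delta\in(0,\beta)$ such that the following holds for each $t$ and all sufficiently large $\ell$. Let $\Gamma$ be a connected graph whose $t$ vertices are disjoint $\ell$-subsets of $V(H)$, and whose edges are $\delta$-regular pairs of density at least $\beta$ in $H$. If $\Gamma$ has a matching with $\nu$ edges, then $H$ has a cycle of every even length between $4t$ and $2(1-\beta)\nu\ell$.
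\end{lemma}

Call a graph \emph{$k$-covered} if the vertex set of each component has a partition $S\cup D\cup I$, with empty parts allowed, such that
\begin{equation}\label{eq:covered}
N(I)\subseteq S\qquad\text{and}\qquad 2|S|+|D|\le2k .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $0<\varepsilon<1$ and let $k$ be sufficiently large. Every $C_{2k}$-free graph $H$ on $n\le k/\varepsilon$ vertices can be made $k$-covered by deleting at most $\varepsilon k^2$ edges.
\end{lemma}

\begin{proof}
We may assume $n>2k$. Let $\beta=\varepsilon^3/4$ and take $\delta$ from Lemma~\ref{lem:CM}. Apply the regularity lemma~\cite{Sze} with parameter $\delta/3$ and at least $3/\delta$ clusters. Discard at most one vertex from each cluster, and split the rest into two halves of size $\ell$. Call two clusters adjacent if they formed a $(\delta/3)$-regular pair of density at least $2\beta$. Halves of adjacent clusters form $\delta$-regular pairs of density at least $\beta$. Delete the at most $2\beta n^2$ edges that do not join adjacent clusters.

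Consider a nontrivial component of the cluster graph. Form a bipartite graph by joining the first half of each of its clusters to the second half of every adjacent cluster. By K\H onig's theorem, this graph has a matching and a vertex cover of the same size $\nu$. The graph joining all halves of adjacent clusters in the component is connected, so Lemma~\ref{lem:CM} gives $2(1-\beta)\nu\ell<2k$.

Let $S,D,I$ be the unions of the clusters having two, one and no halves in the vertex cover, respectively. Then $N(I)\subseteq S$ and $2|S|+|D|=2\nu\ell$. Now isolate $\lceil2\beta\ell\rceil$ vertices of every cluster and remove them from these sets. This deletes at most $2\beta n^2$ further edges in total, and~\eqref{eq:covered} holds. Finally, $4\beta n^2\le\varepsilon k^2$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Consider a sequence of $W_{2k+1}$-free graphs with $\rho\to\infty$, where $k\ge3$ may vary. The following hold uniformly over all vertices $z$ and all $Z\subseteq N(z)$.
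\begin{enumerate}
\item[\rm(i)] If $k=o(\rho)$, then $e_x(Z)=o(\rho^2)$.
\item[\rm(ii)] If $\rho=O(k)$, then $G[Z]$ can be made $k$-covered by deleting edges of total weight $o(k^2)$, and $e_x(Z)\le k\,x(Z)+o(k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[Z]$ is $C_{2k}$-free and $x(Z)\le\rho$. Fix $\varepsilon\in(0,1)$. The edges at a vertex $v$ have total weight $\rho x_v^2$. Hence the edges meeting $\{v\in Z:x_v<\varepsilon\}$ have weight at most $\varepsilon\rho^2$. At most $\rho/\varepsilon$ other vertices lie in $Z$.

In case (i), these vertices span at most $200\varepsilon^{-4/3}(k/\rho)^{2/3}\rho^2$ edges by Lemma~\ref{lem:BS}. In case (ii), apply Lemma~\ref{lem:cover} to them with a sufficiently small parameter. Then let $\varepsilon\to0$. For the last assertion, a component satisfying~\eqref{eq:covered} has edge weight at most $\frac12x(S\cup D)^2+x(S)x(I)\le k\,x(S\cup D\cup I)$.
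\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{s3}

\subsection{The two candidates and their spectral radii}

Deleting at most $k$ vertices from $W_{2k+1}$ leaves at least two edges: two rim edges if the center is deleted, and $k$ spokes otherwise. Hence
\begin{equation}\label{eq:free}
\text{if $|K|=k$ and $G-K$ has at most one edge, then $G$ is $W_{2k+1}$-free.}
\end{equation}
In particular, $G_0:=S_{k,m}$ and $G_1:=S^+_{k,m}$ are $W_{2k+1}$-free. Put $s=\rho(G_0)$ and
\begin{gather*}
p(z)=z^2-(k-1)z,\qquad f(a)=a(k-a),\qquad \sigma_a(z)=k-\frac{f(a)}{z(z+1)},\\
P_i(z)=p(z)-\frac{2ki}{z-1}-(m-c_k-i)\qquad(i=0,1).
\end{gather*}
Both $P_0$ and $P_1$ are increasing for $z\ge k$.

\begin{lemma}\label{lem:split}
Let $G$ be a connected graph with $m$ edges and a $k$-clique $K$. Suppose that $G-K$ has $i\le1$ edges, and that the ends of such an edge are adjacent to all of $K$. Then
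\begin{equation}\label{eq:split}
P_i(\rho)=-\sum_{v\notin K}d_K(v)\,\frac{x(K\setminus N(v))}{x(K)} .
\end{equation}
If $G=G_i$ and $a\in\{0,\dots,k-1\}$ is the residue of $m-c_k-i$ modulo $k$, then
\begin{equation}\label{eq:cand}
P_i(\rho)=\frac{a^2}{\sigma_a(\rho)}-a\ge-\frac{f(a)}k\ge-\frac k4 .
\end{equation}
\end{lemma}

\begin{proof}
Summing the eigen-equations over $K$ gives $(\rho-k+1)x(K)=\sum_{v\notin K}d_K(v)x_v$. An end of the edge of $G-K$ has weight $x(K)/(\rho-1)$, and any other $v\notin K$ has weight $x(N_K(v))/\rho$. Multiplying by $\rho/x(K)$ and using $\sum_{v\notin K}d_K(v)=m-c_k-i$ yields~\eqref{eq:split}.

This proves~\eqref{eq:cand} when $a=0$. If $a>0$, the neighbors of the vertex of degree $a$ have weight $1$, and the other vertices of $K$ have weight $1-a/(\rho(\rho+1))$. So $x(K)=\sigma_a(\rho)\le k$, and~\eqref{eq:cand} follows.
\end{proof}

\begin{proposition}\label{prop:compare}
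Let $k\ge3$ and $s>2k+1$. If $r=0$, then $\rho(G_1)<s$. If $r\ge1$, then $\rho(G_1)-s$ has the same sign as
\[
2k-(s-1)\Delta,\qquad\text{where}\quad\Delta=\frac{r^2}{\sigma_r(s)}-\frac{(r-1)^2}{\sigma_{r-1}(s)} .
\]
This sign is positive if $s\le\frac{2k^2}{2r-1}+\frac12$, and negative if $s\ge\frac{2k^2}{2r-1}+\frac32$.
\end{proposition}

\begin{proof}
If $r=0$ and $\rho(G_1)\ge s>2k+1$, then~\eqref{eq:split} gives $p(\rho(G_1))<m-c_k=p(s)$, a contradiction.

Let $r\ge1$. By~\eqref{eq:cand}, $p(s)=kq+r^2/\sigma_r(s)$, while $\rho(G_1)$ is a zero of
\[
p(z)-\frac{(r-1)^2}{\sigma_{r-1}(z)}-\frac{2k}{z-1}-kq .
\]
This function increases for $z\ge k$, and its value at $s$ is $\Delta-2k/(s-1)$. The criterion follows.

Put $\theta=k/(s(s+1))<1/(2s+2)<1/16$. At $z=s$, both $\sigma_r$ and $\sigma_{r-1}$ lie in $[k(1-\theta/4),k]$, and they differ by at most $\theta$. Hence
\[
\left|\frac{k\Delta}{2r-1}-1\right|
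=\left|\frac k{\sigma_r}-1+\frac{(r-1)^2}{2r-1}\cdot\frac{k(\sigma_{r-1}-\sigma_r)}{\sigma_r\sigma_{r-1}}\right|
\le\frac\theta3+\frac{2\theta}3=\theta .
\]
So $(s-1)k\Delta/(2r-1)$ lies strictly between $s-\frac32$ and $s-\frac12$, which gives the last assertion.
\end{proof}

Until the end of Subsection~\ref{ss:defect}, we consider a sequence of triples $(k,m,G)$ with $m\to\infty$ and $3\le k\le\sqrt m/2$, where $G$ is a $W_{2k+1}$-free graph with $m$ edges and $\rho=\rho(G)\ge s$. We freely pass to subsequences and discard finitely many terms. By~\eqref{eq:cand},
\begin{equation}\label{eq:budget}
\rho^2-m\ge(k-1)\rho-c_k-\frac k4\ge(k-1)\rho-\frac{k^2}2>0 .
\end{equation}
Thus $\rho\to\infty$ and $p(\rho)\ge\frac72k^2$. Using Lemma~\ref{lem:residual}(iii), we may assume that
\[
\frac{x(W)}\rho\to\lambda\in[0,2],\qquad \frac\rho k\to R\in\Bigl[\frac{1+\sqrt{15}}2,\infty\Bigr].
\]
In particular, $R>2.436$ and $\rho\ge2.4k$. The same bounds apply to $s$, so $s>2k+1$.

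Call $v\in U$ \emph{heavy} if $x_v\ge0.99$, and \emph{medium} if $1/2<x_v<0.99$. The next two subsections prove the following statement.

\begin{proposition}\label{prop:local}
We have $x(W)=o(\rho)$, and there are $o(k)$ medium vertices.
\end{proposition}

\subsection{Perron localization for short wheels}

Here $R=\infty$. By Lemma~\ref{lem:weighted}(i), there is a positive $\eta\to0$ such that $e_x(N(v))\le\eta^3\rho^2$ for all $v$. Lemma~\ref{lem:residual}(iii) then gives $M(U)\le2\eta^3\rho^2$. Put
\[
A=\{v\in U:x(N_U(v))\ge\eta\rho\},\qquad \Lambda=\eta+x(W)/\rho .
\]
Then $x(A)\le2\eta^2\rho$, $\Lambda\to\lambda$, and $x_u\le\Lambda$ for $u\in U\setminus A$. For $v\in A$ we have $x_v\ge\eta$ and $x(N_U(v))\,x(N_W(v))\le e_x(N(v))+M(U)$. Consequently,
\begin{equation}\label{eq:A}
x(N_W(v))\le3\eta^2\rho,\qquad x(N_{U\setminus A}(v))\ge(1-5\eta)\rho x_v\qquad(v\in A).
\end{equation}
So the contribution $\Sigma_A$ to $\Sigma$ of the edges meeting $A$ satisfies
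\begin{equation}\label{eq:SigmaA}
\Sigma_A\le\sum_{v\in A}\bigl(x(N_U(v))-(1-x_v)d_{U\setminus A}(v)\bigr)
\le\rho\sum_{v\in A}x_v\Bigl(1-(1-5\eta)\frac{1-x_v}\Lambda\Bigr).
\end{equation}

\begin{lemma}\label{lem:count}
For fixed $\gamma>0$, at most $k-1$ vertices of $A$ have weight at least $\frac12+\gamma$. Fewer than $3k$ vertices of $A$ have weight at least $\frac25$.
\end{lemma}

\begin{proof}
By~\eqref{eq:A}, two vertices of the first kind have at least $(2\gamma-o(1))\rho\ge2k$ common neighbors in $U$. So $k$ of them could be linked.

Define a graph $J$ on the vertices of the second kind by joining two of them when they have at least $2k$ common neighbors in $U$. By linking, $J$ has no $C_k$. By~\eqref{eq:A} and $3\cdot\frac25>1$, it has no independent set of size three. Fix a vertex of $J$. Its non-neighbors form a clique, so there are at most $k-1$ of them. A smallest partition of its neighborhood into paths has at most two paths, since ends of different paths are nonadjacent. Each path has at most $k-2$ vertices. Hence $|V(J)|<3k$.
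\end{proof}

\begin{lemma}\label{lem:lambda}
If $R=\infty$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Suppose $\lambda>0$. Let $X$ consist of the $v\in U\setminus A$ with $x(N_W(v))\ge\frac34x(W)$, and let $X'=U\setminus(A\cup X)$. The edges of $G[U\setminus A]$ meeting $X'$ contribute at most $\eta\rho\,x(X')\le\frac18x(W)x(X')\le\frac12M(X')$ to $\Sigma$. Let $\Sigma_X$ be the contribution of $E(X)$. By~\eqref{eq:budget} and Lemma~\ref{lem:residual}(iii),
\begin{equation}\label{eq:two}
(1-o(1))(k-1)\rho\le\bigl(\Sigma_A-\tfrac12M(A)\bigr)+\Sigma_X .
\end{equation}

Put $\psi(z)=1-\frac\lambda2-\frac{1-z}\lambda$. By~\eqref{eq:A} and~\eqref{eq:SigmaA}, the bracket in~\eqref{eq:two} is at most $\rho\sum_{v\in A}x_v(\psi(x_v)+o(1))$. The function $\psi$ is strictly increasing and $\psi(\frac12)\le0$, so the terms with $x_v<\frac25$ are negative. Let $A'$ consist of the $k-1$ vertices of $A$ of largest weight, or of all of $A$ if there are fewer. Lemma~\ref{lem:count}, with $\gamma\to0$, gives
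\begin{equation}\label{eq:first}
\Sigma_A-\tfrac12M(A)\le\rho\sum_{v\in A'}x_v\psi(x_v)^++o(k\rho)\le\Bigl(1-\frac\lambda2+o(1)\Bigr)(k-1)\rho .
\end{equation}

Any three vertices of $X$ have at least $\frac14x(W)\ge2k$ common neighbors. By linking, $G[X]$ has maximum degree at most $k-1$. Also $x_u+x_v-1\le(x_u+x_v)(1-\frac1{2\Lambda})$ for $u,v\in X$. Hence
\begin{equation}\label{eq:second}
\Sigma_X\le\Bigl(1-\frac1{2\Lambda}\Bigr)^+(k-1)\rho .
\end{equation}
Together, \eqref{eq:two}--\eqref{eq:second} give $\frac\lambda2\le(1-\frac1{2\lambda})^+$. So $\lambda=1$, and both~\eqref{eq:first} and~\eqref{eq:second} are asymptotically tight. Therefore $A$ contains more than $(k-1)/2$ heavy vertices, and $e(X)\ge\Sigma_X\ge0.49(k-1)\rho$. Moreover, every vertex of $X$ has weight at least $0.7$, so $|X|\le1.5\rho$.

Take two heavy vertices of $A$. By~\eqref{eq:A}, the vertices of $X$ not adjacent to both have total weight at most $0.021\rho$, so there are at most $0.03\rho$ of them. Delete these and any $2k$ further vertices from $G[X]$. At least $0.45(k-1)\rho\ge0.9\rho>|X|/2$ edges remain, and hence so does a path on three vertices.

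Now arrange $\lceil k/2\rceil$ heavy vertices of $A$ cyclically. Insert disjoint such paths into $\lfloor k/2\rfloor$ of the gaps, and a single common neighbor into the last gap if $k$ is odd. This gives a $C_{2k}$ in $G[U]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $R=\infty$]
By Lemma~\ref{lem:lambda}, $x(W)=o(\rho)$ and $\Lambda\to0$. So all medium and heavy vertices lie in $A$, and edges inside $U\setminus A$ contribute negatively to $\Sigma$. In~\eqref{eq:SigmaA}, each of the at most $k-1$ heavy vertices contributes at most $\rho$, and every other $v\in A$ contributes at most $-\rho x_v$. Since $\Sigma\ge(k-1)\rho-k^2/2$, there are at most $k^2/\rho=o(k)$ medium vertices.
\end{proof}

\subsection{Perron localization for long wheels}

Here $R<\infty$, so $k\to\infty$. By Lemma~\ref{lem:weighted}(ii), we can make $G[U]$ $k$-covered by deleting edges of weight $o(k^2)$. The word \emph{component} refers to the resulting graph, while $N$, $e_x$ and $M$ still refer to $G$. For a component $S\cup D\cup I$, put $Y=S\cup D$ and
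\[
\alpha=\frac{x(S)}k,\qquad y=\frac{x(Y)}k,\qquad b=\frac{x(I)}k,\qquad t=y-\frac{e_x(Y)-\frac12M(Y)}{k^2}.
\]
By~\eqref{eq:covered}, $\alpha\le y\le2-\alpha$. Also $e_x(Y)\le\frac12x(Y)^2$. Thus
\begin{equation}\label{eq:param}
1-\alpha\ge|y-1|,\qquad 2t\ge1-(y-1)^2\ge0 .
\end{equation}
With sums taken over all components, $e_x(U)-\frac12M(U)\le k^2\sum(y-t+\alpha b)+o(k^2)$. So~\eqref{eq:budget} and Lemma~\ref{lem:residual}(iii) yield
\begin{equation}\label{eq:deficit}
\sum(y+b)=R+o(1),\qquad\sum\bigl(t+(1-\alpha)b\bigr)\le\frac12+o(1).
\end{equation}
Whenever a component is chosen for each term of the sequence, we assume that its parameters converge, and we use the same letters for the limits.

A component close to $K_{2k}$ has small $t$, so it is not excluded by~\eqref{eq:deficit}. To deal with it we use wheels centered inside the component.

\begin{lemma}\label{lem:triangle}
Suppose that the chosen component has $y>0$ and $\tau:=2t/y\le0.3$. Then
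\[
R-2\le\frac{4t}{y^2}\cdot\frac{2-\tau}{7/8-\tau}.
\]
The last factor is less than $3$, and it is less than $2.6$ if $\tau\le0.16$.
\end{lemma}

\begin{proof}
We may assume that $2e_x(Y)/k^2\to yd$, $M(Y)/k^2\to y\mu$ and $x(W)/k\to\omega$. Then $d\le y\le2$ and $\tau=2-d+\mu$. So $a:=2-d$ lies in $[0,\tau]$, and $y\ge1.7$.

We first bound $\omega$ from below. Since $|S|\le k<x(Y)$ and $|D|\le2(k-|S|)$, we have $x(D)\ge x(Y)-|S|\ge|D|\,x(Y)/(2k)$, and also $x(D)\ge k/2$. The undeleted edges of $G[U]$ at $D$ stay in $Y$. By the Cauchy--Schwarz inequality,
\[
\rho\,x(D)\frac{x(Y)}{2k}\le\rho\sum_{v\in D}x_v^2=\sum_{v\in D}x_v\,x(N(v))\le x(D)\bigl(x(Y)+x(W)\bigr)+o(k^2).
\]
Therefore
\begin{equation}\label{eq:omega}
\omega\ge y(R-2)/2 .
\end{equation}

For an upper bound, let $\Theta=\sum_{v\in Y}x_v\,e_x(N_{Y\cup W}(v))$. Lemma~\ref{lem:weighted}(ii) gives
\[
\Theta/k^3\le y(d+\omega-\mu)+o(1).
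\]
Counting only the triangles with at least two vertices in $Y$, we get $\Theta\ge\Theta_1+\Theta_2$, where
\[
\Theta_1=\sum_{uv\in E(Y)}x_ux_v\,x(N_Y(u)\cap N_Y(v)),\qquad\Theta_2=2\sum_{w\in W}x_w\,e_x(N_Y(w)).
\]
By inclusion--exclusion, $\Theta_1\ge\sum_{v\in Y}x_v\,x(N_Y(v))^2-x(Y)e_x(Y)$. So the Cauchy--Schwarz inequality and $y\le2$ give $\Theta_1/k^3\ge y(d^2-d)-o(1)$.

The quantity $x(Z)^2-2e_x(Z)$ is the weight of the ordered nonadjacent pairs in $Z$, including the diagonal, so it is monotone in $Z$. Hence, for $Z\subseteq Y$,
\[
2e_x(Z)\ge x(Z)^2-x(Y)^2+2e_x(Y)\ge\tfrac32x(Y)x(Z)-\tfrac{25}{16}x(Y)^2+2e_x(Y).
\]
Apply this to $Z=N_Y(w)$, and use $\sum_{w\in W}x_w\,x(N_Y(w))=x(Y)x(W)-M(Y)$. We obtain
\[
\Theta_2/k^3+o(1)\ge y\bigl(d\omega-\tfrac1{16}y\omega-\tfrac32y\mu\bigr)\ge y\bigl((d-\tfrac18)\omega-3\mu\bigr).
\]
Comparing the bounds on $\Theta$ gives $(\frac78-a)\omega\le2\tau-a^2$. The ratio $(2\tau-a^2)/(\frac78-a)$ is nondecreasing for $a\in[0,\tau]$. So $\omega\le\tau(2-\tau)/(\frac78-\tau)$, and~\eqref{eq:omega} completes the proof.
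\end{proof}

\begin{lemma}\label{lem:component}
A component with the largest value of $y$ has limits $y=\alpha=1$ and $b=R-1$.
\end{lemma}

\begin{proof}
Suppose first that, infinitely often, two components have $y>1$. Let their limits be $(y,t)$ and $(y',t')$, with $t\le t'$. By~\eqref{eq:deficit}, $t+t'\le\frac12$, so $t\le\frac14$. By~\eqref{eq:param}, $y>1.7$ and $y'-1\ge(y'-1)^2\ge1-2t'\ge2t$. Thus $\tau<0.3$, and Lemma~\ref{lem:triangle} gives
\[
0.7+2t\le y+y'-2\le R-2\le12t/1.7^2\le4.2t .
\]
This is impossible for $t\le\frac14$.

Now choose a component with the largest $y$. All others have $y\le1$. Its limit $y$ is positive, since otherwise~\eqref{eq:param} makes the second sum in~\eqref{eq:deficit} at least $R-o(1)$. Let $\phi(z)=\frac12-\frac12((1-z)^+)^2$, which is concave and subadditive on $[0,\infty)$. By~\eqref{eq:param}, every other component satisfies $t+(1-\alpha)b\ge\phi(y)+(1-y)b\ge\phi(y+b)$. So the limits for the chosen component satisfy
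\begin{equation}\label{eq:one}
t+(1-\alpha)b+\phi(R-y-b)\le\tfrac12 .
\end{equation}
If $y=1$, then $t\ge\frac12$, and~\eqref{eq:one} forces $b=R-1$ and $\alpha=1$, as required.

Suppose $y\ne1$. We claim that $t+\phi(R-y)\le\frac12$. The left side of~\eqref{eq:one} is concave in $b\in[0,R-y]$, so either the claim holds or $t+(1-\alpha)(R-y)\le\frac12$. In the latter case, \eqref{eq:param} gives $R-y\le\frac12|y-1|\le\frac12$. Then $y>1.9$ and $1-\alpha>0.9>1-\frac12(R-y)$. Hence $(1-\alpha)(R-y)\ge\phi(R-y)$, and the claim holds again.

The claim says that $2t\le((1+y-R)^+)^2$. As $y\le2$ and $R>2.436$,
\[
\frac{2t}{y^2}\le\Bigl(\Bigl(1-\frac{R-1}y\Bigr)^+\Bigr)^2\le0.282^2<0.08 .
\]
So $\tau<0.16$, and Lemma~\ref{lem:triangle} gives $R-2\le0.16\cdot2.6=0.416$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $R<\infty$]
Take the component from Lemma~\ref{lem:component}. Then $|S|\le k$, $x(S)=k-o(k)$ and $x(U\setminus(S\cup I))=o(k)$. In particular, $e_x(U\setminus S)=o(k^2)$. Hence
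\[
e_x(U)-\tfrac12M(U)\le\rho\,x(S)-\tfrac12x(S)^2-\tfrac12\sum_{v\in S}x_v\,x(V(G)\setminus N(v))+o(k^2).
\]
The left side is at least $k\rho-k^2/2-o(k^2)$, so the sum is $o(k^2)$. Since $x(V(G)\setminus N(v))=\rho+x(W)-\rho x_v\ge x(W)$, it follows that $x(W)=o(k)$.

As $\sum_{v\in S}(1-x_v)=o(k)$, the set $S$ contains $o(k)$ medium vertices. A medium vertex $v\notin S$ has $x(N_{U\setminus S}(v))\ge\rho/2-k-x(W)\ge k/10$. Since $e_x(U\setminus S)=o(k^2)$, there are $o(k)$ such vertices too.
\end{proof}

\subsection{The defect identity}\label{ss:defect}

From now on $R$ is arbitrary. Put
\[
L=\{v\in U:x_v>\tfrac12\},\qquad B=U\setminus L,\qquad K=L\cup\{u^*\},\qquad W'=W\setminus\{u^*\}.
\]
Let $\overline E(L)$ be the set of non-edges inside $L$, and define
\begin{align*}
T_1&=\sum_{uv\in\overline E(L)}(x_u+x_v-1),&
T_2&=\sum_{v\in B}\bigl(|L|-d_L(v)\bigr)x_v,\\
T_3&=\sum_{u\in L}(d_B(u)-1)(1-x_u),&
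T_4&=\sum_{uv\in E(B)}(1-x_u-x_v).
\end{align*}

\begin{lemma}\label{lem:defect}
We have $|L|=k-1$, every summand of $T_1,\dots,T_4$ is nonnegative, and
\begin{equation}\label{eq:defect}
T_1+T_2+T_3+T_4+\Omega\le k/4 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $L$ contains $k$ vertices, $j$ of them medium. By Proposition~\ref{prop:local}, $j=o(k)$, so we can arrange them cyclically with no two medium vertices consecutive. Two vertices $u,v$ have at least $\rho(x_u+x_v-1)-2x(W)$ common neighbors in $U$. For the $2j$ consecutive pairs containing a medium vertex, this is at least $0.48\rho>k+2j$. For the other consecutive pairs it exceeds $2k$. Linking the former pairs first produces a $C_{2k}$ in $G[U]$. Hence $\ell:=|L|\le k-1$.

For $u\in L$ we now have $x(N_B(u))\ge\rho/2-k-x(W)>0$. So $d_B(u)\ge1$, and all summands are nonnegative. The edges inside $L$, between $L$ and $B$, and inside $B$ contribute to $\Sigma$, respectively,
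\[
(\ell-1)x(L)-\binom\ell2-T_1,\qquad \ell\bigl(\rho-x(L)\bigr)-T_2-T_3-\bigl(\ell-x(L)\bigr),\qquad -T_4 .
\]
Thus $\Sigma=\ell\rho-\binom{\ell+1}2-T_1-T_2-T_3-T_4$. By Lemma~\ref{lem:residual}(i) and~\eqref{eq:budget},
\[
\sum_{h=\ell+1}^{k-1}(\rho-h)+T_1+T_2+T_3+T_4+\Omega\le k/4 .
\]
Since $\rho-k>k/4$, the first sum is empty.
\end{proof}

Call a vertex of $B$ \emph{full} if it is adjacent to all of $L$. Since $T_2\le k/4$, the full vertices have total weight at least $\rho-(k-1)-k/4\ge1.15k+1$. So there are at least $2.3k+2$ of them, and $T_3\le k/4$ gives
\begin{equation}\label{eq:K}
x_u\ge8/9\qquad(u\in K).
\end{equation}

\begin{lemma}\label{lem:W}
At most $2k/7$ edges meet $W'$, and $x(W')<1/4$.
\end{lemma}

\begin{proof}
Let $w\in W'$. As $x(U\setminus N(w))\ge\rho(1-x_w)$, Lemma~\ref{lem:residual}(ii) gives $x_w(1-x_w)\le k/(4\rho)<7/64$. So $x_w<1/8$ or $x_w>7/8$.

Suppose $x_w>7/8$. For $u\in N_L(w)$ we have $\rho\ge\rho x_u\ge x(N_U(u))+1+x_w$, and so $x(U\setminus N[u])\ge x_w$. Using~\eqref{eq:K},
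\[
d_L(w)x_w\le\sum_{u\in L}x(U\setminus N[u])=\sum_{uv\in\overline E(L)}(x_u+x_v)+T_2\le\tfrac{16}7(T_1+T_2).
\]
Lemma~\ref{lem:residual}(ii) also gives $\Omega\ge\frac89(k-1-d_L(w))x_w$. Hence, as $k\ge3$,
\[
T_1+T_2+\Omega\ge\tfrac7{16}(k-1)x_w>\tfrac{49}{128}(k-1)>k/4,
\]
contrary to~\eqref{eq:defect}.

So $x_w<1/8$ for all $w\in W'$, and each edge meeting $W'$ contributes at least $7/8$ to $\Omega$. There are thus at most $2k/7$ such edges, and $x(W')\le\sum_{w\in W'}d(w)/\rho\le4k/(7\rho)<1/4$.
\end{proof}

Let $B^+=\{v\in B:d_L(v)>(k-1)/2\}$.

\begin{lemma}\label{lem:B}
We have $e(B^+)\le1$, and every vertex outside $K\cup B^+$ has degree at most $k$.
\end{lemma}

\begin{proof}
No path in $G[U]$ with both ends in $L$ consists of $j$ vertices of $L$ and $j+1$ vertices of $B$. Indeed, the other $k-1-j$ vertices of $L$ and $k-j$ unused full vertices would complete it to a $C_{2k}$.

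Every vertex of $B^+$ has at least two neighbors in $L$. By the case $j=2$, no vertex of $B$ has two neighbors in $B^+$. Moreover, $x(B\setminus B^+)\le2T_2/(k-1)\le3/4$. With Lemma~\ref{lem:W}, this gives
\begin{equation}\label{eq:B}
\rho x_v\le d_K(v)+2\qquad(v\in B).
\end{equation}

Suppose that $B^+$ spans two edges $v_1v_2$ and $v_3v_4$. They are disjoint by the previous paragraph. If $k\le4$, then~\eqref{eq:B} gives $T_4\ge2-24/\rho>k/4$, which is impossible. If $k\ge5$, then each $v_i$ has at least three neighbors in $L$, and $v_2,v_3$ have a common neighbor $u\in L$. This gives a path $u'v_1v_2uv_3v_4u''$ with $u',u''\in L$, which is the excluded case $j=3$.

Vertices of $W'$ have degree less than $k$ by Lemma~\ref{lem:W}. Let $v\in B\setminus B^+$ and $c=k-d_K(v)\ge(k-1)/2$. By~\eqref{eq:B}, $x_v\le(k+5)/(2\rho)<1/4$. If $d(v)>k$, then at least $c+1$ edges join $v$ to $B\cup W'$, and each contributes at least $\frac12-x_v$ to $T_4+\Omega$. Since $T_2\ge cx_v$, we get $T_2+T_4+\Omega\ge\frac{c+1}2-x_v>k/4$, a contradiction.
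\end{proof}

\subsection{The final optimization}

The modular inequality of~\cite{CGL} gives $\sum f(d_h)\ge f(a)$ in the setting of the next lemma. We need a gain that grows with the number of terms, since the weights on $K$ are not equal.

\begin{lemma}\label{lem:modular}
Let $1\le j\le k-1$, and let $d_1,\dots,d_j\in\{1,\dots,k-1\}$ have sum congruent to $a\in\{0,\dots,k-1\}$ modulo $k$. Then
\[
\sum_{h=1}^jf(d_h)\ge\Bigl(1+\frac{j-1}k\Bigr)f(a).
\]
\end{lemma}

\begin{proof}
Put $a_h=\min\{d_h,k-d_h\}$ and $a'=\min\{a,k-a\}$. These are distances to $k\mathbb Z$, so $a'\le\sum a_h$. As $f(a')=f(a)\le ka'$, it suffices to show that $\sum f(d_h)\ge f(a')+(j-1)a'$.

If $a'\ge j$, choose integers $1\le b_h\le a_h$ with sum $a'$. Then
\[
\sum f(d_h)\ge\sum f(b_h)=f(a')+\sum b_h(a'-b_h)\ge f(a')+(j-1)a' .
\]
If $a'<j$, then $f(a')+(j-1)a'=a'(k+j-1-a')\le j(k-1)\le\sum f(d_h)$.
\end{proof}

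\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Since $s>2k+1$ for large $m$, Proposition~\ref{prop:compare} reduces the theorem to its first assertion. If this fails for every $M_0$, there is a sequence of extremal graphs $G\notin\{G_0,G_1\}$ with $m\to\infty$ and $3\le k\le\sqrt m/2$. These satisfy $\rho\ge s$, so the preceding subsections apply. The $k$ vertices of $K$ have weight at least $8/9$, and all other vertices have weight at most $1/2$.

Suppose that $G-K$ has edges not contained in $B^+$. For each of them choose an end $v\notin B^+$, and replace the edge by a new edge from $v$ to $K$. This can be done for all these edges at once, because $d(v)\le k$. The resulting graph $G'$ is $W_{2k+1}$-free by Lemma~\ref{lem:B} and~\eqref{eq:free}. The Rayleigh quotient of $\boldsymbol x$ has not decreased, so by extremality $\boldsymbol x$ is an eigenvector of $G'$ for $\rho$. Each chosen end now has a neighbor in $K$, and hence positive weight. But then the Rayleigh quotient has strictly increased, a contradiction.

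Thus $G-K$ has $i\le1$ edges, and such an edge lies in $B^+$. In particular, $G$ is connected and $\boldsymbol x$ is positive. The set $K$ is a clique, since otherwise we could replace an edge between $K$ and $B$, of weight at most $1/2$, by a pair in $K$, of weight at least $64/81$. If $i=1$, both ends of the edge of $G-K$ are adjacent to all of $K$, since otherwise we could redirect that edge to $K$. By~\eqref{eq:free}, neither move creates a $W_{2k+1}$. So Lemma~\ref{lem:split} applies to $G$.

Let $Q=\{v\notin K:d_K(v)<k\}$, $j=|Q|$, $\Phi=\sum_{v\in Q}f(d_K(v))$ and $\xi=\min_{u\in K}x_u$. Let $a$ be the residue of $m-c_k-i$ modulo $k$, which is also that of $\sum_{v\in Q}d_K(v)$. As $\rho\ge\rho(G_i)$, \eqref{eq:split} and~\eqref{eq:cand} give
\begin{equation}\label{eq:final}
\xi\,\Phi\le f(a).
\end{equation}
In particular, $j(k-1)\le\Phi\le\frac98\cdot\frac{k^2}4$, so $j<k/2$. For $u\in K$,
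\[
(\rho+1)(1-x_u)=x(N[u^*])-x(N[u])\le x(Q)\le jk/\rho .
\]
Hence $\xi\ge1-j/(5k)$. If $j\ge2$, then $f(a)>0$ by~\eqref{eq:final}, and Lemma~\ref{lem:modular} gives
\[
\xi\,\Phi\ge\Bigl(1-\frac j{5k}\Bigr)\Bigl(1+\frac j{2k}\Bigr)f(a)>f(a),
\]
contrary to~\eqref{eq:final}. So $j\le1$, which means that $G\cong G_i$. This contradiction proves the theorem.
\end{proof}

By~\eqref{eq:split} and $\rho>2k+1$, an extremal graph in this range has $p(\rho)\le m-c_k$, with equality only for $K_k\vee qK_1$. This is the extension of Theorem~\ref{thm:FZZ} stated in the introduction.

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
Put $q_0=4k^3-2k^2+6k-1$ and $z_0=2k^2+1$. Then
\[
m_1(k)=c_k+kq_0+2,\qquad p(z_0)=kq_0+2,\qquad p(2k^2)<kq_0 .
\]
For $m\ge m_1(k)-1$ we have $p(s)\ge kq\ge kq_0$, so $s>2k^2$. When $r=1$ we have $p(s)=kq+1/\sigma_1(s)$, and by Proposition~\ref{prop:compare} the difference $\rho(G_1)-s$ has the sign of
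\begin{equation}\label{eq:sign}
2k\sigma_1(s)-(s-1)=z_0-s-\frac{2k(k-1)}{s(s+1)} .
\end{equation}

Let $m\ge m_1(k)$. If $r\ne1$, then $\rho(G_1)<s$ by Proposition~\ref{prop:compare}. If $r=1$, then $q\ge q_0+1$, so $s>z_0$ and~\eqref{eq:sign} is negative. Theorem~\ref{thm:main} now gives $m_0(k)\le\max\{m_1(k),M_0\}$.

Let $m=m_1(k)-1$, so that $q=q_0$ and $r=1$. Since $\sigma_1(s)\ge k/2$, we have $s<z_0$ and
\[
z_0-s=\frac{2-1/\sigma_1(s)}{z_0+s-k+1}>\frac{2-2/k}{4k^2}=\frac{2k(k-1)}{4k^4}>\frac{2k(k-1)}{s(s+1)} .
\]
So~\eqref{eq:sign} is positive, and the connected graph $S^+_{k,m}$ has larger spectral radius than $S_{k,m}$. Hence $m_0(k)\ge m_1(k)$.
\end{proof}

\section{Concluding remarks}\label{s4}

The same proof handles many subgraphs of the wheel, including $C_{2k+1}$, the friendship graph $K_1\vee kK_2$ and the fan $K_1\vee P_{2k}$; compare~\cite{LZS,LZZ,LLZ2}. For these graphs the second candidate disappears.

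\begin{corollary}
There is an absolute constant $M_1$ with the following property. Let $k\ge3$ and $m\ge\max\{M_1,4k^2\}$. Let $H$ be a subgraph of $K_1\vee P_{2k}$ with no isolated vertex and no vertex cover of size $k$. Then $S_{k,m}$ is the unique extremal $H$-free graph with $m$ edges.
\end{corollary}

\begin{proof}
Every graph with a vertex cover of size $k$ is $H$-free. So an extremal $H$-free graph has $\rho\ge s$, and it is $W_{2k+1}$-free. Hence Subsection~\ref{ss:defect} applies to any sequence of counterexamples with $m\to\infty$. An edge inside $B^+$ would extend, through $L$ and $k-1$ full vertices, to a $P_{2k}$ in $G[U]$. So $e(B^+)=0$. The proof of Theorem~\ref{thm:main} now goes through with $i=0$, because every graph constructed there has vertex cover $K$.
\end{proof}

The order $k^2$ in Theorem~\ref{thm:main} is necessary. Suppose that $k(2k-1)\le m<(5k^2-3k)/2$. The clique $K_{2k}$ with pendant edges attached is $W_{2k+1}$-free and has spectral radius at least $2k-1$. Neither candidate reaches $2k-1$, since~\eqref{eq:split} would then give $k(2k-1)<m-c_k+1$.

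For graphs with matching number $k$, Ma, Shan and Chen~\cite{MSC} showed that $S_{k,m}$ takes over from this clique at $m=\frac52k^2+O(k)$. Their Theorem~4.7 also covers the case $i=0$ of our final optimization. For wheels the change comes later. Let $k=20n+1$, take the complete $9$-partite graph with parts of size $5n$, and join $24n$ new vertices to one part. Every neighborhood induces a graph with fewer than $2k$ non-isolated vertices, so there is no $W_{2k+1}$. The graph has $m=1020n^2=(2.55-o(1))k^2$ edges, and its spectral radius satisfies
\[
(\rho-35n)(\rho-120n^2/\rho)=200n^2 .
\]
This gives $\rho>40.34n$. Both candidates have spectral radius $(10+\sqrt{920}+o(1))n$, which is smaller for large $n$. So the best constant in place of $4$ lies between $2.55$ and $4$.

Two questions remain open. First, Rowlinson's theorem~\cite{Row} solves the problem for $m\le k(2k-1)$, but we do not determine the extremal graphs for $k(2k-1)<m<4k^2$. Second, we have not computed $M_0$. Thus, for finitely many $k$, the value $m_1(k)$ is only proved to be a lower bound for $m_0(k)$. For example, $m_0(3)\ge326$, and we do not know whether equality holds.

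\end{document}
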